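\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\title{Short proofs of slope inequalities for families\\ of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

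\begin{abstract}
We give short proofs of the $f$-positivity theorems of Barja and Stoppino for families of complete intersections, correcting one of them. For global complete intersections in a projective bundle, a single power series identity yields their numerical criterion in full, and extends it in the balanced case to every power of $\cO_X(1)$. Their theorem on fibrations whose general fibre is a complete intersection is proved for smooth general fibres by an elementary estimate of a resultant. We show that it is false for singular ones.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n\geq 2$, fibred by $f\colon X\to B$ over a smooth projective curve, and let $F$ be a general fibre. A line bundle $L$ on $X$ is called \emph{$f$-positive} when
\[
e(L):=L^n-n\,L_{|F}^{n-1}\,\mu(f_*L)\geq 0,
\]
where $\mu$ denotes degree divided by rank. For the relative canonical sheaf $\omega_f$ this is the \emph{slope inequality}, which goes back, for surfaces, to Xiao \cite{xiao} and to Cornalba and Harris \cite{CH}. In any dimension, Chow semistability of the general fibre is a sufficient condition for a relatively nef $L$ to be $f$-positive \cite{CH,bost}.

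Barja and Stoppino treated relative hypersurfaces in \cite{BSh} and complete intersections in \cite{BS}. Enokizono \cite{eno} studied fibrations in complete intersection curves. The paper \cite{BS} has two principal results on $f$-positivity, Theorems 1.3 and 1.5 in the numbering of its arXiv version, and we deal with both.

The first one has hypotheses only on the general fibre.

\begin{theorem}\label{thm:family}
Let $L$ be relatively nef. Assume that $|L_{|F}|$ embeds $F$ in $\pr^{r-1}$ as the complete intersection of $c=r-n$ hypersurfaces $Y_i$, whose degrees $d_i$ and log canonical thresholds satisfy
\[
\lct(\pr^{r-1},Y_i)\geq r/d_i .
\]
If $F$ is smooth (for instance if $X$ is smooth), or if $c=1$, then $L$ is $f$-positive. For smooth $F$ it is enough to assume $d_i\geq r$ for all $i$.
\end{theorem}

\begin{remark}
The introduction of \cite{BS} begins with $X$ smooth, and in that setting the above contains \cite[Theorem 1.3]{BS}. However, that theorem and the remark following it also allow singular fibres in any codimension. \emph{We do not prove that statement, because it is false}: Proposition \ref{prop:example} is a counterexample with $X$ normal, $c=2$ and both $Y_i$ smooth. The example also disproves \cite[Proposition 2.2]{BS}, according to which proper intersections of Chow semistable varieties are semistable. The original proof relies on that proposition, so for $c\geq2$ a different argument is needed even when $F$ is smooth.
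\end{remark}

The second result concerns global complete intersections. Let $\cE$ be a bundle of rank $r$ on $B$, and let $H$ and $\Sigma$ be the tautological class and a general fibre of $\pr_B(\cE)$.

\begin{theorem}\label{thm:main}
Let $X\subset\pr_B(\cE)$ be an irreducible complete intersection of hypersurfaces $X_i\equiv k_iH-y_i\Sigma$, $i=1,\dots,c$, where $k_i\geq2$ and $1\leq c\leq r-2$. Then $e(L)$ is a strictly positive multiple of
\[
\ep:=c\,\mu(\cE)-\sum_{i=1}^c\frac{y_i}{k_i}
\]
in each of the following cases:
\begin{itemize}
\item[(A)] $L=\cO_X(h)$ and $1\leq h<\min_i k_i$;
\item[(B)] $X$ is balanced (all $k_i$ equal $k$), $L=\cO_X(h)$ and $h\geq1$;
\item[(C)] $X$ is balanced, $ck>r$ and $L=\omega_f$.
\end{itemize}
In these cases $L$ is therefore $f$-positive if and only if $\ep\geq0$, and strictly so if and only if $\ep>0$.
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1.5]{BS}. There (B) is obtained for $h\gg0$, with the case $\ep=0$ left open. Part (C) is obtained under one of three further conditions: $(c-1)k<r$; or $c=2,3,4$ and $k\gg0$; or $r\gg0$ with $c$ fixed. The case $c=1$ is in \cite{BSh}, and (C) for $c=r-2$ follows from \cite{eno}.
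\end{remark}

We also recover \cite[Theorem 1.10]{BS}, which was deduced from Theorem 1.3 there, and remove its restriction $h<\min_i k_i$.

\begin{corollary}\label{cor:lct}
In the setting of Theorem \ref{thm:main}, assume $\lct(\Sigma,X_i\cdot\Sigma)\geq r/k_i$ for all $i$. Then $y_i/k_i\leq\mu(\cE)$ for all $i$, and $\cO_X(h)$ is $f$-positive for every $h\geq1$.
\end{corollary}

Section \ref{sec:family} proves Theorem \ref{thm:family}. The main step is that a smooth complete intersection with all $d_i\geq r$ is Chow semistable. We know of no earlier valid proof of this in arbitrary dimension and codimension. The closest results are those of Benoist \cite{benoist}, on stability of smooth complete intersections in other parameter spaces, and those of Sano \cite{sano} and Hattori and Zanardini \cite{HZ}, which give necessary conditions for Chow stability.

Section \ref{sec:relative} proves Theorem \ref{thm:main}, independently of Section \ref{sec:family}. As in \cite{BS}, we start from the Koszul complex. One logarithmic derivative then replaces the separate treatment of small $h$, the Riemann--Roch expansion for large $h$ and the case analysis for $\omega_f$. Section \ref{sec:example} contains the counterexample.

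\section{$f$-positivity from the general fibre}\label{sec:family}

Let $F\subset\pr^{r-1}$ have pure codimension $c$. The $(c-1)$-planes meeting $F$ form a divisor in the Grassmannian, whose equation is the \emph{Chow form} of $F$. One calls $F$ \emph{Chow semistable} if this form is $SL_r$-semistable, that is, if some homogeneous invariant of positive degree does not vanish on it. By the Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT}, a vector is semistable unless a one-parameter subgroup $\lambda(t)$ drives it to $0$ as $t\to0$.

We recall the basic properties of the resultant of $c$ forms of degrees $d_1,\dots,d_c$ in variables $s_1,\dots,s_c$ \cite[Chap.~13, \S1]{GKZ}. It is a polynomial in their coefficients, which vanishes exactly when the forms have a common nonzero root. It is homogeneous of degree $D/d_i$ in the $i$-th form, where $D=\prod d_i$, and $\Res(s_1^{d_1},\dots,s_c^{d_c})=1$. Representing a $(c-1)$-plane by an $r\times c$ matrix $A$, the Chow form of a complete intersection $\{g_1=\dots=g_c=0\}$ is
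\[
\Phi(A)=\Res\bigl(g_1(As),\dots,g_c(As)\bigr).
\]

We shall bound $\Phi$ from below by writing it as a product of eigenvalues. This way of viewing a resultant is due to Canny \cite{canny} and Qi \cite{qi}.

\begin{proposition}\label{prop:smooth}
A smooth complete intersection $F\subset\pr^{r-1}$ of hypersurfaces $\{g_i=0\}$ of degrees $d_1,\dots,d_c\geq r$ is Chow semistable.
\end{proposition}

\begin{proof}
Fix a one-parameter subgroup of $SL_r$. In suitable coordinates, for real $0<t<1$,
\[
\lambda=\lambda(t)=\mathrm{diag}(\lambda_1,\dots,\lambda_r),\qquad \lambda_1\geq\dots\geq\lambda_r>0,\qquad \lambda_1\cdots\lambda_r=1 .
\]
It suffices to find $A$ such that $\Phi(\lambda A)$ stays away from $0$ as $t\to0$. We use the sup norm on $\C^r$, and write $\widehat F$ for the affine cone over $F$.

Since $F$ is smooth, $(g_1,\dots,g_c)$ is a submersion along $\widehat F\setminus\{0\}$. By the implicit function theorem and compactness, there is $C>0$ with
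\begin{equation}\label{eq:smooth}
\dist(x,\widehat F)\leq C\max_i|g_i(x)|\qquad\text{whenever }\|x\|=1 .
\end{equation}

The flat limit of $\lambda(t)^{-1}F$ as $t\to0$ has codimension $c$, so it misses a general $(c-1)$-plane. Represent such a plane by a matrix $A$ whose top $c\times c$ block is the identity. By compactness again, there is $\eta>0$ such that $\dist(v,\lambda^{-1}\widehat F)\geq\eta\|v\|$ for all $v\in\im A$ and all small $t$. Hence
\begin{equation}\label{eq:far}
\dist(\lambda v,\widehat F)\geq\eta\,\lambda_r\|v\|\qquad\text{for }v\in\im A .
\end{equation}

For such $t$, consider the polynomial in one variable
\[
\chi(z)=\Res\bigl(g_i(\lambda As)-z\,\lambda_r\lambda_i^{d_i-1}s_i^{d_i}\bigr)_{i=1,\dots,c}.
\]
It has degree $m=\sum D/d_i$ and constant term $\Phi(\lambda A)$. Its leading coefficient has modulus
\[
\prod_{i=1}^c\Bigl(\lambda_i\,(\lambda_r/\lambda_i)^{1/d_i}\Bigr)^{D}
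\geq\Bigl((\lambda_1\cdots\lambda_c)^{r-1}\lambda_r^{c}\Bigr)^{D/r}
\geq\Bigl((\lambda_1\cdots\lambda_{r-1})^{c}\lambda_r^{c}\Bigr)^{D/r}=1 .
\]
The first inequality uses $d_i\geq r$. The second uses that the $\lambda_i$ decrease and $c\leq r-1$.

Let $z$ be a root of $\chi$, and let $s\neq0$ be a common zero of the corresponding forms. Put $v=As$ and $x=\lambda v$, and scale $s$ so that $\|x\|=1$. For $i\leq c$ we have $v_i=s_i$ and $x_i=\lambda_is_i$, so
\[
|g_i(x)|=|z\,\lambda_r\,v_i\,x_i^{d_i-1}|\leq|z|\,\lambda_r\|v\| .
\]
Comparing \eqref{eq:smooth} and \eqref{eq:far} gives $|z|\geq\eta/C$. Multiplying over the roots, we get $|\Phi(\lambda A)|=|\chi(0)|\geq(\eta/C)^m$, a bound independent of $t$.
\end{proof}

For singular hypersurfaces we use a criterion of Hacking \cite{hacking} and of Kim and Lee \cite{KL}, and recall its proof.

\begin{lemma}\label{lem:lct}
A form $g$ of degree $d$ with $\lct(\pr^{r-1},\{g=0\})\geq r/d$ is semistable.
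\end{lemma}

\begin{proof}
Otherwise there are coordinates with integer weights $w_1\geq\dots\geq w_r$ of sum zero, for which every monomial of $g$ has positive weight. In particular $w_r<0$. On the chart $x_r=1$, give $x_i$ the weight $w_i-w_r\geq0$. This monomial valuation has log discrepancy $\sum(w_i-w_r)=-rw_r$, and its value on $g$ exceeds $-dw_r$. The threshold is at most the quotient of the log discrepancy by the value on $g$, so it is less than $r/d$.
\end{proof}

The passage from semistability to $f$-positivity is due to Cornalba and Harris \cite{CH} and to Bost \cite{bost}. We include their argument, in two steps, to keep the proof self-contained.

\begin{lemma}\label{lem:inv}
Let $W$ be a representation of $GL_r$ on which a scalar $u$ acts as $u^a$. Let $\cE$ be a bundle of rank $r$ on $B$, with associated bundle $W(\cE)$, and let $N$ be a divisor on $B$. If $W(\cE)\otimes\cO_B(N)$ has a section $\sigma$ whose value at some point is semistable, then $a\mu(\cE)+\deg N\geq0$.
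\end{lemma}

\begin{proof}
Take a homogeneous $SL_r$-invariant $J$ that does not vanish at this value. We may assume that its degree $q>0$ is divisible by $r$. Then $J(\gamma w)=(\det\gamma)^{aq/r}J(w)$ for $\gamma\in GL_r$. So $J(\sigma)$ is a nonzero section of the line bundle $(\det\cE)^{aq/r}\otimes\cO_B(qN)$, whose degree is therefore non-negative.
\end{proof}

\begin{proposition}[Cornalba--Harris, Bost]\label{prop:CHB}
If $L$ is relatively nef and $|L_{|F}|$ embeds the general fibre as a Chow semistable subscheme of $\pr^{r-1}$, then $L$ is $f$-positive.
\end{proposition}

\begin{proof}
Put $\cE=f_*L$ and $D=L_{|F}^{n-1}$. After blowing up the base ideal of $f^*\cE\to L$, which does not affect $F$, we can write $L=M+Z$. Here the line bundle $M$ is a quotient of $f^*\cE$, and $Z$ is effective and vertical. Both $L$ and $M$ are relatively nef, so
\[
L^n-M^n=\sum_{j=0}^{n-1}Z\cdot L^j\cdot M^{n-1-j}\geq0 .
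\]

Let $\rho\colon G\to B$ be the Grassmann bundle of $n$-dimensional subspaces of $\cE$, that is, of $(r-n-1)$-planes in the fibres of $\pr_B(\cE)$. Let $\cS$ be its universal subbundle. The incidence scheme $I\subset X\times_BG$ is the zero scheme of the regular section $\cS\to M$ of $\cS^\vee\otimes M$. Its class is $\sum_jM^{n-j}c_j(\cS^\vee)$. When we push forward to $G$, the terms with $j\geq2$ vanish for dimension reasons. We obtain an effective divisor linearly equivalent to
\[
\rho^*N+D\,c_1(\cS^\vee),\qquad\text{where }\deg N=M^n .
\]
Its equation is a section of $W(\cE)\otimes\cO_B(N)$, where $W=H^0(\mathrm{Gr}(n,\C^r),(\det\cS^\vee)^{D})$ has weight $a=-nD$. By construction, its value at a general point of $B$ is the Chow form of $F$. Lemma \ref{lem:inv} gives $L^n\geq M^n\geq nD\mu(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
The threshold of a hypersurface is at most $1$, so the hypothesis forces $d_i\geq r$. Thus $F$ is Chow semistable, by Proposition \ref{prop:smooth} if it is smooth and by Lemma \ref{lem:lct} if $c=1$. (If $c=0$ the Chow form is a nonzero constant.) Now apply Proposition \ref{prop:CHB}.
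\end{proof}

\section{Complete intersections in a projective bundle}\label{sec:relative}

\subsection{Set-up}

Let $\pi\colon\pr=\pr_B(\cE)\to B$ be the projection, with the convention $\pi_*\cO_\pr(1)=\cE$. Let $X_i\in|k_iH-\pi^*M_i|$, with $\deg M_i=y_i$ and $k_i\geq2$. We assume that the scheme $X=X_1\cap\dots\cap X_c$ is irreducible of dimension $n=r-c\geq2$, with no condition on its singularities, and we set $f=\pi_{|X}$. Write
\[
\mu=\mu(\cE),\qquad D=\prod_i k_i,\qquad \ep_i=\mu-\frac{y_i}{k_i},\qquad\ep=\sum_i\ep_i,
\]
\[
p_h=h^0(F,\cO_F(h)),\qquad \delta_h=\deg f_*\cO_X(h)-h\mu\,p_h .
\]
From $H^r=r\mu$ and $H^{r-1}\Sigma=1$ we get $H^n\cdot X=D(n\mu+\ep)$ and $H^{n-1}\cdot F=D$. Hence
\begin{equation}\label{eq:e}
e(\cO_X(h))=\frac{h^{n-1}D}{p_h}\,\bigl(\ep\,h\,p_h-n\,\delta_h\bigr).
\end{equation}

\subsection{$f$-positivity of $\cO_X(h)$ for every $h$}

Put $Q_i=1+t+\dots+t^{k_i-1}$, and let $a_i(h)$ be the coefficient of $t^h$ in
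\begin{equation}\label{eq:a}
\frac{t\,Q_i'\,\prod_{j\neq i}Q_j}{(1-t)^n}.
\end{equation}
The numerator has non-negative coefficients and starts with $t$, and all coefficients of $(1-t)^{-n}$ are positive. So $a_i(h)>0$ for every $h\geq1$.

\begin{proposition}\label{prop:formula}
For every $h\geq1$,
\[
e(\cO_X(h))=\frac{h^{n-1}D}{p_h}\sum_{i=1}^c(\ep+n\ep_i)\,a_i(h).
\]
\end{proposition}

\begin{proof}
The Koszul resolution of $\cO_X(h)$ has terms $\cK_j=\bigoplus_{|I|=j}\cO_\pr(hH-\sum_{i\in I}X_i)$, where $I\subseteq\{1,\dots,c\}$. It stays exact under $\pi_*$. Indeed, line bundles on $\pr$ have $R^q\pi_*=0$ for $1\leq q\leq r-2$, and $c\leq r-2$. So for $0\leq j<c$ the kernels $\cZ_j\subset\cK_j$ satisfy
\[
R^1\pi_*\cZ_j\hookrightarrow R^2\pi_*\cZ_{j+1}\hookrightarrow\dots\hookrightarrow R^{c-j}\pi_*\cZ_{c-1}=R^{c-j}\pi_*\cK_c=0 .
\]

Let $k_I=\sum_{i\in I}k_i$. The summand indexed by $I$ pushes forward to $\Sym^{h-k_I}\cE\otimes\cO_B(\sum_{i\in I}M_i)$. Its rank is the coefficient of $t^h$ in $t^{k_I}/(1-t)^r$, and when it is nonzero its slope is $h\mu-\sum_{i\in I}k_i\ep_i$. Taking alternating sums,
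\begin{align*}
P&:=\sum_{h\geq0}p_ht^h=\frac{\prod_i(1-t^{k_i})}{(1-t)^r}=\frac{\prod_iQ_i}{(1-t)^n},\\
\Delta&:=\sum_{h\geq0}\delta_ht^h=\sum_I\frac{(-1)^{|I|+1}t^{k_I}}{(1-t)^r}\sum_{i\in I}k_i\ep_i=P\sum_i\ep_i\frac{k_it^{k_i}}{1-t^{k_i}} .
\end{align*}

Now put $u=t/(1-t)$ and $U_i=tQ_i'/Q_i=u-k_it^{k_i}/(1-t^{k_i})$. Then
\[
tP'=P\Bigl(nu+\sum_iU_i\Bigr),\qquad \Delta=P\Bigl(\ep u-\sum_i\ep_iU_i\Bigr),
\]
and the terms in $u$ cancel in the combination
\[
\ep\,tP'-n\Delta=\sum_i(\ep+n\ep_i)\,PU_i .
\]
Since $PU_i$ is the series \eqref{eq:a}, it remains to take the coefficient of $t^h$ and use \eqref{eq:e}.
\end{proof}

\subsection{The numerical criterion and the slope inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (A) the polynomials $Q_i$ agree modulo $t^{h+1}$, and in case (B) they are equal. In both cases, then, $a_i(h)=a(h)>0$ is independent of $i$. As $\sum_i(\ep+n\ep_i)=r\ep$, Proposition \ref{prop:formula} reads
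\[
e(\cO_X(h))=\frac{r\,h^{n-1}D\,a(h)}{p_h}\;\ep .
\]

For (C), adjunction gives $\omega_f=\cO_X(ck-r)\otimes f^*N$ for a line bundle $N$ on $B$. Twisting $L$ by $f^*N$ adds $nL_{|F}^{n-1}\deg N$ to $L^n$ and $\deg N$ to $\mu(f_*L)$, so it leaves $e(L)$ unchanged. Hence (C) is the case $h=ck-r$ of (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lct}]
The equation of $X_i$ is a section of $\Sym^{k_i}\cE\otimes\cO_B(-M_i)$, and its general value is semistable by Lemma \ref{lem:lct}. Lemma \ref{lem:inv} gives $k_i\mu-y_i\geq0$, that is, $\ep_i\geq0$. So every term of the sum in Proposition \ref{prop:formula} is non-negative.
\end{proof}

\section{An unstable intersection of smooth hypersurfaces}\label{sec:example}

We finally show that the assumption ``$F$ smooth or $c=1$'' cannot be dropped from Theorem \ref{thm:family}.

\begin{proposition}\label{prop:example}
There are a normal projective fivefold $X$, a fibration $f\colon X\to\pr^1$ and a relatively very ample $L$ such that:
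\begin{enumerate}
\item every fibre $F$ is irreducible, and $|L_{|F}|$ embeds it in $\pr^6$ as the complete intersection of two smooth hypersurfaces $Y_1,Y_2$ of degree $7$, so that $\lct(\pr^6,Y_i)=1=r/d_i$;
\item $e(L)=-7$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\cE=\cO_{\pr^1}(1)^{\oplus3}\oplus\cO_{\pr^1}^{\oplus4}$. Its summands give fibre coordinates $x_1,x_2,x_3\in H^0(H-\Sigma)$ and $x_4,\dots,x_7\in H^0(H)$. Set
\[
g_1=x_1^7+x_2^7+x_3^7,\qquad g_2=x_4^7+x_5^7+x_6^7+x_7^7 .
\]
These define divisors $X_1\equiv7H-7\Sigma$ and $X_2\equiv7H$. Let $X=X_1\cap X_2$ and $L=\cO_X(1)$.

The fibration $X\to\pr^1$ is locally trivial. The affine cone over its fibre is the product of the cones over a smooth plane curve and over a smooth surface in $\pr^3$. Hence $F$ and $X$ are irreducible and normal. In each fibre $(g_1,g_2)=(g_1+g_2,\,g_1-g_2)$, and the forms $g_1\pm g_2$ define smooth hypersurfaces $Y_1,Y_2$. The Koszul resolution gives $h^0(F,L_{|F})=7$ and $f_*L=\cE$. This proves the first assertion.

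Since $H^7=3$ and $H^6\Sigma=1$, we have $L^5=49\,(3-1)=98$ and $L_{|F}^4=49$. Therefore
\[
e(L)=98-5\cdot49\cdot\tfrac37=-7. \qedhere
\]
\end{proof}

\begin{remark}
By Proposition \ref{prop:CHB}, $F=Y_1\cap Y_2$ is Chow unstable, whereas $Y_1$ and $Y_2$ are semistable by Lemma \ref{lem:lct}. The subgroup that rescales $x_1,x_2,x_3$ against the other coordinates sends $Y_1$ and $Y_2$ to the same limit, so the limit of their intersection is not the intersection of their limits. This agrees with \cite{HZ}, where semistability of a linear system is tested on all of its bases. There is no conflict with Corollary \ref{cor:lct}, whose hypothesis concerns the global equations $g_1,g_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSh} M.A.~Barja, L.~Stoppino, \emph{Stability and singularities of relative hypersurfaces}, Int. Math. Res. Not. (2016), no.~4, 1026--1053.

\bibitem{BS} M.A.~Barja, L.~Stoppino, \emph{New slope inequalities for families of complete intersections}, Rev. Mat. Iberoam. \textbf{40} (2024), no.~1, 327--353.

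\bibitem{benoist} O.~Benoist, \emph{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014), 1749--1774.

\bibitem{bost} J.-B.~Bost, \emph{Semi-stability and heights of cycles}, Invent. Math. \textbf{118} (1994), 223--253.

\bibitem{canny} J.~Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. \textbf{9} (1990), 241--250.

\bibitem{CH} M.~Cornalba, J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem{eno} M.~Enokizono, \emph{Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. \textbf{170} (2021), 1--21.

\bibitem{GKZ} I.M.~Gelfand, M.M.~Kapranov, A.V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

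\bibitem{hacking} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004), 213--257.

\bibitem{HZ} M.~Hattori, A.~Zanardini, \emph{On GIT stability of linear systems of hypersurfaces in projective spaces}, Rev. Mat. Iberoam. \textbf{41} (2025), no.~3, 807--836.

\bibitem{KL} H.~Kim, Y.~Lee, \emph{Log canonical thresholds of semistable plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 273--280.

\bibitem{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{qi} L.~Qi, \emph{Eigenvalues of a real supersymmetric tensor}, J. Symbolic Comput. \textbf{40} (2005), 1302--1324.

\bibitem{sano} Y.~Sano, \emph{On stability criterion of complete intersections}, J. Geom. Anal. \textbf{14} (2004), 533--544.

\bibitem{xiao} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

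\end{thebibliography}
\end{document}
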